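# Microcanonical Entropy of a Rotating Black Hole in a Cavity of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

Brown and York obtained the entropy $A/4$ from the microcanonical functional integral for boundary data read off from an axisymmetric black hole known in advance. Here the data are prescribed freely. We show that, for stationary metrics, fixing the two-metric, energy density and momentum density of the wall is equivalent to an elliptic problem whenever no light ray skims the wall. For any two-metric and momentum density obeying one eigenvalue inequality, and any negative energy profile of small enough amplitude, we prove that Jacobi's action has a locally unique black hole extremum, and we express its entropy through the data. Neither axisymmetry nor slow rotation is assumed. We also prove existence and local uniqueness for all data near a Kerr cavity of any subextremal spin and generic radius below the prograde photon orbit, and near every Schwarzschild cavity with $r\ne3M$.

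## 1 INTRODUCTION

A black hole in equilibrium in a closed cavity is described microcanonically by three fields on the two-dimensional wall $B$: a metric $\sigma_{ab}$, an energy surface density $\varepsilon$, and a momentum surface density $j_a$ [1]. Brown and York [2] wrote the density of states $\nu[\sigma,\varepsilon,j]$ as a functional integral whose phase is Jacobi's action $S_m$. They took a stationary axisymmetric black hole and read off the data on an axisymmetric surface around it. The complex metric of [3] is then an extremum of $S_m$, and it gives $\ln\nu\approx A/4$, where $A$ is the horizon area.

In this argument the black hole comes first and the data second. A density of states, however, should be a functional of freely chosen data, among which the axisymmetric ones have infinite codimension. The result has since been extended to other theories of gravity [4] and rederived from a Lorentzian integral [5]. The admissibility of the complex metric [6] and the stability of the Schwarzschild extremum [7] have also been examined. These developments leave open whether an extremum exists for general data. The question is not a formality. Canonical boundary conditions, which fix the whole boundary metric, are not elliptic [8], and their time evolution has been shown to be well posed under a convexity assumption that cannot be dropped in general [9].

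The closest existence results concern Bartnik's problem, in which similar data are prescribed and one solves for the exterior. That problem is elliptic [10]. It has been solved near generic static solutions and, with small rotation, near Schwarzschild spheres [11]. For the interior, fill-ins containing a horizon have been constructed [12][13], but they are required only to satisfy an energy condition and are not stationary vacuum solutions. Stationary black holes without spatial symmetry have been obtained from data on the horizon [14]. Chruściel, Delay and Klinger [15] obtained others from data at anti-de Sitter infinity by perturbing static solutions, and we borrow their idea of constructing real black holes from a complex elliptic system. Expansions for walls close to a horizon, with other boundary conditions, appear in [16]. We know of no earlier existence theorem for a rotating vacuum black hole with general data on a finite wall.

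We shall prove one. Let $\Delta$ and $\mathcal R$ be the Laplacian and scalar curvature of $\sigma$, and put
$$L=-\Delta+\tfrac12\mathcal R-|8\pi j|^2 .\tag{1}$$
This is a self-adjoint relative of the stability operator of a horizon [17]. We use no subtraction term in $\varepsilon$, so $\varepsilon$ vanishes at a horizon and is negative on a mean-convex wall. Suppose that $L$ is positive and $\varepsilon<0$. Then, for all small $\delta>0$, the data $(\sigma,\delta\varepsilon,j)$ belong to a locally unique black hole extremum, with entropy
$$\mathcal S=\tfrac14\,{\rm Area}(B)-8\pi^2\delta^2\oint_B\varepsilon\,L^{-1}\varepsilon+O(\delta^4).\tag{2}$$
Sections 2 and 3 set up the boundary value problem, and Sections 4 and 5 prove (2). Section 6 moves the wall a finite distance from the horizon. Throughout, $G=\hbar=1$, $B$ is a two-sphere, and a dot denotes a first variation.

## 2 JACOBI'S ACTION WITHOUT AXISYMMETRY

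Let $\mathcal M=D\times B$, where $D$ is a disk with coordinates $x+iy=\rho e^{i\tau}$ and $B$ has coordinates $\theta^a$. Call a complex tensor field on $\mathcal M$ *stationary* if it is invariant under rotations of $D$ and becomes real on substituting $\tau=it$. A *cavity* is a smooth stationary metric that is Riemannian at the bolt $\rho=0$, and whose real form for $\rho>0$ is Lorentzian, with spacelike slices $t=$ constant and timelike $\xi=\partial_t$.

Such a metric is built from $dx^2+dy^2$, $x\,dx+y\,dy$, $x\,dy-y\,dx$ and $d\theta^a$, with coefficients smooth in $(\rho^2,\theta)$. Making $y$ imaginary therefore exhibits a bifurcate Killing horizon of unit surface gravity. In terms of lapse and shift,
$$g^{\mu\nu}p_\mu p_\nu=|\vec p\,|^2+(p_\tau+iV\!\cdot p)^2/N^2 .$$
The real part is positive because $|V|<N$. Hence the Laplacian of the complex metric is strongly elliptic everywhere, including at the bolt.

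The history of the wall has outward unit normal $n$ and extrinsic curvature $\Theta_{ij}=\nabla_in_j$, with the opposite sign to [2]. Its cuts $t=$ constant have unit normal $u$ within it, metric $\sigma_{ab}$ and derivative $\mathcal D$. On the wall we write $\xi=Nu+V$. Put $k_{ab}=\Theta_{ab}$ and $k=\sigma^{ab}k_{ab}$. The surface densities and surface stress of [1] are
$$8\pi\varepsilon=-k,\qquad 8\pi j_a=\Theta(u,\partial_a),\qquad 8\pi s_{ab}=\Theta\,\sigma_{ab}-k_{ab}.\tag{3}$$
Jacobi's action [2] is
$$S_m=\frac1{16\pi}\int\sqrt{-g}\,R+\int dt\oint_B\Big(\frac{N\Theta}{8\pi}+N\varepsilon-V^aj_a\Big).\tag{4}$$
A Ricci-flat cavity extremizes (4) at fixed $(\sigma,\varepsilon,j)$. We shall simply call it an *extremum*.

The value of the action does not depend on axisymmetry, as is clear from [4]. By (3), the boundary integrand is $-\Theta(u,\xi)/8\pi=n\cdot\nabla_u\xi/8\pi$. This is the Komar two-form, which is closed in vacuum, so its integral can be moved to the bolt, where it equals $A/8\pi$. Since $\int dt=-2\pi i$, every extremum has entropy
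$$\mathcal S\equiv iS_m=A/4 .\tag{5}$$
Along a family of extrema, the variation of (4) computed in [2] gives
$$\dot{\mathcal S}=2\pi\int d^2\theta\,\Big[N(\sqrt\sigma\,\varepsilon)^{\displaystyle\cdot}-V^a(\sqrt\sigma\,j_a)^{\displaystyle\cdot}+\tfrac12N\sqrt\sigma\,s^{ab}\dot\sigma_{ab}\Big].\tag{6}$$

We need one more identity. For a function $\varepsilon_*$ and a one-form $j_*$ on $B$, define
$$C(g;\varepsilon_*,j_*)=\mathcal D_a(N^2j_*^a)-N\mathcal D_a(\varepsilon_*V^a)-Ns^{ab}\mathcal D_aV_b .$$
Within the wall, $u$ has acceleration $\mathcal D_a\ln N$ and expansion tensor $\vartheta_{ab}=-\mathcal D_{(a}V_{b)}/N$. The $u$-component of the contracted Codazzi equation therefore reads
$$C(g;\varepsilon,j)=N^2\,{\rm Ric}(n,u)/8\pi ,\tag{7}$$
where $\varepsilon$ and $j$ are the densities of $g$ itself. This is conservation of energy on the wall.

## 3 THE MICROCANONICAL BOUNDARY VALUE PROBLEM

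Fixing $(\sigma,\varepsilon,j)$ directly is not an elliptic condition, because a change of the cuts affects $j$ only at lower order. We remedy this by exchanging the longitudinal part of $j$ for the conservation law (7).

Choose a reference cavity $g_0$, and let $W^\mu=g^{\alpha\beta}(\Gamma-\Gamma_0)^\mu_{\alpha\beta}$ be DeTurck's vector [18]. Given data $(\sigma_*,\varepsilon_*,j_*)$, we seek a stationary $g$ with
$$\begin{gathered}{\rm Ric}-\tfrac12\mathcal L_Wg=0\quad\text{in }\mathcal M,\\ W=0,\quad\sigma=\sigma_*,\quad\varepsilon=\varepsilon_*,\quad d(j-j_*)=0,\quad C(g;\varepsilon_*,j_*)=\text{constant}\quad\text{on the wall.}\end{gathered}\tag{8}$$
Take $g$ and the data in $C^{m,\alpha}$, with $m\ge3$ and $0<\alpha<1$. The bulk expression lies in $C^{m-2,\alpha}$. The five boundary expressions lie, in order, in $C^{m-1,\alpha}$, $C^{m,\alpha}$, $C^{m-1,\alpha}$, the exact two-forms of class $C^{m-2,\alpha}$, and $C^{m-1,\alpha}$ modulo constants. The resulting map of Banach spaces is real analytic.

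The Bianchi identity gives $\Box W=0$, where $\Box=\nabla^2+{\rm Ric}$. If $\Box$ with Dirichlet conditions is injective, then $W=0$ and $g$ is Ricci-flat. By (7), the last condition in (8) then says that $\mathcal D_a[N^2(j_*-j)^a]$ is constant, and integration shows that the constant is zero. Since $j_*-j$ is closed, and hence exact, it vanishes. Thus (8) imposes exactly the microcanonical data.

Let $\mathcal P$ be the linearization of (8) at $g_0$, with the data of $g_0$. For $h=\dot g$, write $w=\dot W={\rm div}\,h-\frac12d\,{\rm tr}\,h$. The bulk part of $\mathcal P$ is $Ph=\dot{\rm Ric}-\frac12\mathcal L_wg$, with principal part $-\frac12\nabla^2h$. If $g_0$ is Ricci-flat, (7) gives
$$\dot C=-\mathcal D^a(N^2\dot j_a)+N\mathcal D_a(\dot\varepsilon V^a)+N^2\,\dot{\rm Ric}(n,u)/8\pi .\tag{9}$$

We shall twice use an observation about flat space. Let $y^1,y^2$ be Cartesian coordinates along the cuts. Suppose that $h$ solves the linearized vacuum equations and depends on $y^1,y^2$ only through $e^{ipy^1}$, with $p\neq0$. Reduction along $y^2$ splits $h$ into a harmonic scalar $h_{22}$, a three-dimensional Maxwell potential $h_{2\mu}$ with field strength $F$, and a three-dimensional metric perturbation. On the wall,
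$$\dot\sigma_{22}=h_{22},\qquad16\pi\dot j_2=F(n,u).\tag{10}$$
The dual $*F$ is closed and co-closed, so its component $(*F)_1\propto F(n,u)$ is also harmonic.

Suppose that these two harmonic functions vanish. Then $ip(*F)_\mu=\partial_\mu(*F)_1=0$. What remains of $h$ solves the three-dimensional vacuum equations, so its linearized curvature is zero. It follows that
$$h=\mathcal L_Xg,\qquad X_1=h_{11}/2ip,\qquad X_\mu=(h_{1\mu}-\partial_\mu X_1)/ip .\tag{11}$$
Indeed, the difference of the two sides has no 1-components, and its curvature $\dot R_{1\mu1\nu}$ is $p^2/2$ times its $\mu\nu$-component.

Now we check the complementing condition [19] for the ten boundary conditions in (8). Freeze the coefficients at a point of the wall, keep the principal parts, and consider a decaying exponential mode. Its wave covector along the wall annihilates $\xi$. In a suitable frame $(u,e_1,e_2)$ it therefore has components $(vp,p,0)$, with $p>0$ and $|v|<1$.

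The condition $w=0$ makes the mode a vacuum solution, and (10) and (11) make it pure gauge. Next, $\dot\sigma=0$ gives $X_1=X_2=0$, and $\dot k=p^2X_n$ gives $X_n=0$. We are left with $X=\phi u$. To principal order, this mode has $\dot\sigma=\dot\Theta=0$, $\dot N=Nu(\phi)$ and $\dot V_a=-N\partial_a\phi$. Hence
$$\dot C=-N^2p^2\,(\varepsilon+s_{11}+2vj_1)\,\phi .\tag{12}$$
By (3), $8\pi(\varepsilon+s_{11}\mp2j_1)=-\Theta(u\pm e_1,u\pm e_1)$. The bracket in (12) is a convex combination of $\varepsilon+s_{11}\mp2j_1$.

Call the wall *definite* if $\Theta(\chi,\chi)\ne0$ for every nonzero null vector $\chi$ tangent to it. This means that no light ray touches the wall to second order. The sign of $\Theta(\chi,\chi)$ is then constant, and (12) forces $\phi=0$. So for a definite wall the problem is elliptic. Combining boundary theory on the space of orbits of $\xi$ with interior theory on $\mathcal M$ near the bolt, we find that $\mathcal P$ is Fredholm. No field equation for $g_0$ was used in this check.

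If $g_0$ is spherically symmetric, the index is zero. To see this, note that the boundary values of $h$ consist of a symmetric tensor, two one-forms and three functions on $B$. So do the boundary expressions in (8), because an exact two-form and a function modulo constants together amount to a one-form. In each multipole, therefore, $\mathcal P$ differs by an operator of finite rank from the Dirichlet problem for $P$, which has index zero. By continuity, the index is also zero for every cavity that can be joined to a spherical one through cavities with definite walls.

Call an extremum *regular* if its wall is definite and both $\mathcal P$ and the Dirichlet operator $\Box$ are invertible. The implicit function theorem then solves (8) for all nearby data, and the solution is smooth if the data are.

Conversely, any extremum $g'$ sufficiently near $g_0$ in $C^\infty$ can be brought into the gauge $W=0$. A diffeomorphism near the identity that commutes with $\xi$ moves $\theta$ and multiplies the null coordinates $x\pm iy=\rho e^{\mp t}$ by real invariant functions. It is thus parametrized by a stationary vector field. The metric $g_0$, extended slightly past the wall, is polynomial in $x\pm iy$, with coefficients smooth in their product and in $\theta$. The condition that the map be harmonic from $g'$ to $g_0$ is therefore a smooth equation for this vector field in Hölder spaces, and its linearization is $\Box$. The implicit function theorem gives a solution equal to the identity on the wall. Transporting $g'$ by it gives a solution of (8) near $g_0$.

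We conclude that *all data sufficiently near those of a regular extremum in $C^{3,\alpha}$ belong to an extremum. It depends analytically on the data, and it is locally unique up to diffeomorphisms that commute with $\xi$ and fix the wall.* It remains to find regular extrema.

## 4 WALLS NEAR THE HORIZON

Let $g$ be a smooth stationary metric near the bolt, where it equals $\psi^2(dx^2+dy^2)+\bar\sigma$. Here $\psi>0$ is a function and $\bar\sigma$ a Riemannian metric on $B$. Put the wall at $\rho=\delta$. We allow $g$ to depend smoothly on $\delta\ge0$, and we assume only that its Ricci tensor vanishes to infinite order at the bolt. Terms containing that tensor are $O(\delta^\infty)$. They are absorbed in every estimate below and will not be written.

The cut $t=0$ is the surface $x=\delta$, $y=0$, and the tangent space of the wall there is spanned by $\partial_y$ and $\partial_a$. The frame $(n,u)$ is therefore smooth in $\delta$ through $\delta=0$. In particular, $\dot k$ and $\dot j$ are first-order operators on $h$ with bounded coefficients. For fixed $g$, rotation of $D$ by $\pi$ shows that $\sigma$ and $j$ are even in $\delta$, while $N$, $V/N$, $k_{ab}$, $\vartheta_{ab}$ and $R_{unan}$ are odd. Thus
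$$\sigma=\bar\sigma+O(\delta^2),\quad8\pi j=\omega+O(\delta^2),\quad N=\delta\psi+O(\delta^3),\quad N\Theta(u,u)=-1+O(\delta^2),\tag{13}$$
where $\omega$ is the normal connection of the bolt. The last relation follows from $n\cdot\nabla_u\xi=1$ at the bolt.

For small $\delta$ we therefore have a cavity with a definite wall. The same is true along the linear interpolation from $g$ to the product of a flat disk and a round sphere. Hence $\mathcal P$ has index zero.

Let $L$ denote (1), formed from $\bar\sigma$ and $8\pi j=\omega$ at $\delta=0$, and assume that it is invertible. We shall bound $\mathcal P^{-1}$ in three steps. The difficulty is that a slowly varying displacement of the wall hardly changes the data, so this mode must be treated separately.

The first step is an estimate in which the displacement is held fixed by an auxiliary condition. Use the scaled norms
$$\|T\|_m=\sum_{i\le m}\delta^i\sup|\partial^iT|+\delta^{m+\alpha}[\partial^mT]_\alpha ,$$
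with components taken in $(x,y)$ and a fixed atlas of $B$. Set
$$E(h)=\delta^2\|Ph\|_{m-2}+\delta\|w|_{\partial\mathcal M}\|_{m-1}+\|\dot\sigma\|_m+\delta\|\dot j\|_{m-1}+\|\dot C\|_{m-1}.$$
We claim that, with $c$ independent of small $\delta$,
$$\|h\|_m\le c\,\big(E(h)+\delta^{-1}\|\delta^2\dot k+\dot N\|_{m-1}\big).\tag{14}$$

Magnify lengths by $1/\delta$. Locally the cavity converges to the flat product of a disk of radius $\psi$ with $\mathbb R^2$, whose wall is definite. The Schauder estimates are thus uniform, and they give (14) with an additional term $\sup|h|$ on the right. If (14) failed, we could center a sequence of counterexamples where $|h|$ is largest and pass to a limit. This would be a nonzero bounded invariant tensor on $D\times\mathbb R^2$, with harmonic Cartesian components and with
$$w=0,\qquad\dot\sigma=0,\qquad\dot j=0,\qquad\dot k+\dot N=0\qquad\text{on the wall.}\tag{15}$$
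Such a tensor is determined by its boundary values through Fourier multipliers on $\mathbb R^2$. These are ratios of modified Bessel functions and are smooth in the wave vector $p$. So (15) is a $10\times10$ matrix, smooth in $p$, acting on the Fourier transform of the boundary values. It suffices to show that this matrix is injective for every $p$.

Let $p\neq0$. The maximum principle gives $w=0$ everywhere. With (10) it also gives $h_{22}=F(n,u)=0$. Then (11) holds, and $X$ is harmonic because $w=0$. On the wall, $\dot\sigma=0$ leaves $X=\zeta n+\phi u$, for which
$$\dot k+\dot N=(1+p^2)\zeta,\qquad8\pi\dot j_a=-\partial_a\phi/\psi .$$
Thus $X$ vanishes on the wall, and hence everywhere.

Let $p=0$. The ten invariant harmonic tensors are
$$(x\mp iy)^2(dx\pm i\,dy)^2,\quad(x\,dx+y\,dy)\,dy^a,\quad dy^ady^b,\quad(x\,dy-y\,dx)\,dy^a,\quad dx^2+dy^2.\tag{16}$$
The first two pairs are excluded by $w=0$. The others are then excluded in turn by the three remaining conditions in (15). This proves (14). The same limiting argument, with only the maximum principle, shows that the Dirichlet problem for $\delta^2\Box$ is uniformly invertible in the scaled norms.

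The second step describes the displacement. If the wall is moved by $\zeta n$, its metric changes by $2\zeta\Theta_{ij}$, and
$$\dot\Theta_{ij}=-D_iD_j\zeta+\zeta(\Theta_{ik}\Theta^k{}_j-R_{injn}),$$
where $D_i$ is the derivative on the wall. Projecting on the cuts gives
$$\begin{aligned}\dot\sigma_{ab}&=2\zeta k_{ab},\qquad\dot N=-N\Theta(u,u)\,\zeta,\\ \dot k&=-\Delta\zeta+\vartheta\,u(\zeta)-\big(k_{ab}k^{ab}+|8\pi j|^2+\sigma^{ab}R_{anbn}\big)\zeta,\\ 8\pi\dot j_a&=-\mathcal D_a\big(u(\zeta)\big)+\vartheta_a{}^b\mathcal D_b\zeta-\big(8\pi k_a{}^bj_b+R_{unan}\big)\zeta,\end{aligned}\tag{17}$$
with $u(\zeta)=-V^a\partial_a\zeta/N$.

The bolt is totally geodesic and the Ricci tensor vanishes on it, so the Gauss equation gives $\sigma^{ab}R_{anbn}=-\mathcal R/2$ there. By the parities above, $\dot k-L\zeta$ and $\dot j$ are second-order operators on $\zeta$ with coefficients $O(\delta)$. In (9), the third derivatives of $\zeta$ appear as $\mp NV^a\mathcal D_a\Delta\zeta/8\pi$ and cancel. Hence $\dot C$ is also of second order, with coefficients $O(\delta^3)$.

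Let $X$ solve $\Box X=0$ with $X=\zeta n$ on the wall, so that $\mathcal L_Xg$ is annihilated by $P$ and has $w=0$. Extend $2\zeta k_{ab}\,d\theta^ad\theta^b$ into $\mathcal M$ independently of $x$ and $y$, and define
$$Z=\mathcal L_Xg-2\zeta k_{ab}\,d\theta^ad\theta^b,\qquad|\zeta|_*=\sum_{i=0}^2\|\partial^i\zeta\|_{m-1}.$$
The subtracted term cancels $\dot\sigma$. It is $O(\delta)\zeta$ and has only tangential derivatives. Its contributions to $PZ$, $w$, $\dot k$ and $\dot j$ are thus bounded by $c\delta|\zeta|_*$, and by (9) its contribution to $\dot C$ is bounded by $c\delta^3|\zeta|_*$. Altogether,
$$E(Z)\le c\delta^2|\zeta|_*,\qquad\|\dot k(Z)-L\zeta\|_{m-1}\le c\delta|\zeta|_*,\qquad\|Z\|_m\le c\delta^{-1}|\zeta|_* .\tag{18}$$

The third step combines the two. As a map from $\|\cdot\|_{m+1}$ to $\|\cdot\|_{m-1}$, the operator $\zeta\mapsto\delta^2\dot k(Z)+\dot N(Z)$ differs by $O(\delta)$ from $1-\delta^2\Delta$, which is uniformly invertible. Given $h$, we can therefore choose $\zeta$ so that $h'=h-Z$ has $\delta^2\dot k+\dot N=0$. Put $\eta=E(h)+\delta\|\dot k(h)\|_{m-1}$. From (14) and (18),
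$$\|h'\|_m\le c\,(\eta+\delta^2|\zeta|_*).$$
Since $\|\dot k(h')\|_{m-1}\le c\delta^{-1}\|h'\|_m$ and $\dot k(Z)=\dot k(h)-\dot k(h')$, it follows that
$$\|L\zeta\|_{m-1}\le c\,(\eta/\delta+\delta|\zeta|_*).$$
The ordinary Schauder estimates for the invertible operator $L$ give $|\zeta|_*\le c\delta^{-\alpha}\|L\zeta\|_{m-1}$. Because $\alpha<1$, the term $\delta^{1-\alpha}|\zeta|_*$ can be absorbed. Hence $|\zeta|_*\le c\delta^{-1-\alpha}\eta$ and $\|h\|_m\le c\delta^{-2-\alpha}\eta$.

Finally, $\eta$ is bounded by $\|\mathcal Ph\|$ times a power of $1/\delta$. Only $\dot j$ and the constant part of $\dot C$ need comment. The Bianchi identity expresses $\Box w$ through first derivatives of $Ph$. This bounds $w$ in $C^{m-1,\alpha}$, and therefore $\dot{\rm Ric}$ in $C^{m-2,\alpha}$. Integrating (9) over $B$ then bounds the constant. Equation (9) now bounds $\mathcal D^a(N^2\dot j_a)$, and together with $d\dot j$ this bounds $\dot j$ on the sphere.

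Since the index is zero, we have shown that *if $L$ is invertible, then $\mathcal P$ and $\Box$ are invertible for all small $\delta$, and for some fixed $c_0$*
$$\|\mathcal P^{-1}\|\le\delta^{-c_0}.\tag{19}$$

## 5 ENTROPY FOR ARBITRARY SHAPE AND ROTATION

We now construct the black hole from the data. Formal solutions at a Killing horizon are known [14], and the following derivation gives them in the form we need. For any metric $\bar\sigma$ and one-form $\omega$ on $B$, start from
$$\bar\sigma+d\rho^2+\rho^2(d\tau-i\omega)^2 .$$
This metric is smooth and stationary, and its bolt has normal connection $\omega$.

Suppose that ${\rm Ric}=R_q+O(\rho^{q+1})$, where the components of $R_q$ are homogeneous polynomials of degree $q\ge0$ in $(x,y)$. Let $h$ be the unique homogeneous solution of $(\partial_x^2+\partial_y^2)h=2R_q$ that is divisible by $\rho^2$. It is stationary. Adding it to the metric cancels $R_q$, provided that the leading part of $w(h)$ vanishes.

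By the Bianchi identity, that leading part is harmonic. It is also invariant and of degree $q+1$. The only invariant harmonic polynomial vector fields are combinations of $\partial_a$, $\rho\partial_\rho$ and $\partial_\tau$, so it vanishes for $q\ge1$. For $q=0$ it is removed by adding multiples of the first two tensors in (16). Induction gives a formal Ricci-flat metric whose coefficients are differential expressions in $\bar\sigma$ and $\omega$.

Replace $(x,y)$ by $\psi(\theta)(x,y)$, with $\psi>0$, and put the wall at $\rho=\delta$. Equation (17) with $\zeta=\psi$ gives $\partial k/\partial\delta$ at $\delta=0$. With (13), we find
$$(\sigma,\ 8\pi j,\ k/\delta)=(\bar\sigma,\ \omega,\ L\psi)+O(\delta^2).\tag{20}$$
The right side is a series in $\delta^2$ whose coefficients are differential expressions in $(\bar\sigma,\omega,\psi)$.

Now let $(\sigma,\varepsilon,j)$ be prescribed smooth data for which (1) is invertible and $\psi_0=-8\pi L^{-1}\varepsilon$ is positive. The leading term of (20) has a triangular linearization with diagonal entries $1$, $1$ and $L$. We can therefore solve for $(\bar\sigma,\omega,\psi)$ as a series in $\delta^2$, beginning with $(\sigma,8\pi j,\psi_0)$, so that the wall has data $(\sigma,\delta\varepsilon,j)$ to all orders. Apply Borel's lemma, first in $\delta$ and then in $\rho^2$. The result is a smooth family of stationary metrics $g_0$ of the kind treated in Section 4.

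Use $g_0$ as the reference metric in (8). It satisfies (8) with an error $O(\delta^\infty)$. The derivative of (8) at $g_0$ differs from $\mathcal P$ by $O(\delta^\infty)$, so by (19) its inverse is bounded by a power of $1/\delta$. The second derivative of (8) is also bounded by a power of $1/\delta$, on a ball of fixed small radius in $\|\cdot\|_m$. The contraction mapping theorem gives an exact solution $g$, with $\|g-g_0\|_m=O(\delta^\infty)$ for each $m$. The operators $\Box$ and $\mathcal P$ of $g$ differ from those of $g_0$ by $O(\delta^\infty)$, so they too are invertible. Thus $g$ is a regular extremum with the prescribed data.

To find its entropy, consider the area of the cut of $g_0$ at radius $\rho$. It is even in $\rho$, and by (20) its derivative is $\rho\oint\psi L\psi+O(\rho^3)$. Therefore
$${\rm Area}(B)=A+\tfrac12\delta^2\oint_B\psi_0L\psi_0+O(\delta^4).$$
With (5), this is (2).

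We have arrived at the main result. *Let $\sigma$ be a smooth metric, $j$ a smooth one-form and $\varepsilon$ a smooth function on the two-sphere. Suppose that $L$ is invertible and $L^{-1}\varepsilon<0$. Then, for all sufficiently small $\delta>0$, the data $(\sigma,\delta\varepsilon,j)$ belong to a regular extremum of Jacobi's action. Its real form is a stationary vacuum black hole, and its entropy $A/4$ is given by (2).*

By the maximum principle, the hypotheses hold for every $\varepsilon<0$ if the lowest eigenvalue of $L$ is positive. This is the case, for instance, whenever $\mathcal R>2|8\pi j|^2$. The eigenvalue condition is the natural one. By (20), walls that approach any smooth horizon with $\varepsilon<0$ at leading order have $L\psi>0$ and $\psi>0$. Pairing with the positive ground state of $L$ then shows that its lowest eigenvalue is positive.

Only the energy density is required to be small. The metric $\sigma$ need not be nearly round, and $j$ need not be small. If $\sigma$ has no continuous isometry, then for small $\delta$ neither has the horizon, and the black hole lies outside the class considered in [2].

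## 6 KERR AND SCHWARZSCHILD CAVITIES

Regularity can be continued away from the horizon. Let $g$ be a real analytic extremum whose horizon operator $L$ is invertible, and suppose that the walls $\rho=\delta$ are definite for $0<\delta<\delta_1$. Rescale each disk to unit radius. Then $\mathcal P$ and $\Box$ become analytic families of Fredholm operators between fixed spaces, and by Section 4 they are invertible for small $\delta$. The analytic Fredholm theorem shows that *all these cavities are regular, except for a set of $\delta$ that can accumulate only at $\delta_1$.*

For a Kerr black hole with $|a|<M$, take co-rotating coordinates and put $r=r_++\rho^2$. The complex metric of [3] is then analytic across the bolt. Write $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_r=r^2-2Mr+a^2$ and $\Pi=(r^2+a^2)^2-a^2\Delta_r\sin^2\theta$. A wall of constant $r$ has
$$k=\sqrt{\Delta_r/\Sigma}\;\partial_r\Pi/2\Pi,\qquad\partial_r\Pi=4r(r^2+a^2)-2a^2(r-M)\sin^2\theta>0 .$$
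Hence $L\psi>0$, and $L$ is positive.

A null vector tangent to such a wall with $\Theta(\chi,\chi)=0$ gives a double root of the radial potential, and so generates a spherical photon orbit. There are none [20] between $r_+$ and the prograde equatorial orbit at
$$r_{\rm ph}=2M\big[1+\cos\big(\tfrac23\arccos(-|a|/M)\big)\big].$$
These walls are therefore definite, with $\Theta(\chi,\chi)<0$ by (13). Also $\xi$ is timelike in this range. Otherwise, at a point of smallest $r$ where $\xi$ is null, we would have $\Theta(\xi,\xi)=\frac12n(\xi\cdot\xi)\ge0$. Thus *for every $|a|<M$, the Kerr cavities with $r_+<r<r_{\rm ph}$ are regular, except for a set of radii that can accumulate only at $r_{\rm ph}$.*

For $a=0$ we can treat every radius. Put $f=1-2M/r$, so that $N=4M\sqrt f$, and write $s_{ab}=s\,\sigma_{ab}$. Then
$$8\pi(\varepsilon+s)=(3M-r)/(r^2\sqrt f\,),$$
and the wall is definite unless $r=3M$. The metric on $\mathcal M$ is Riemannian, so $\Box$ is invertible. An element of the kernel of $\mathcal P$ is thus a smooth linearized vacuum solution with $w=0$ and, by (9), with $\dot\sigma=\dot\varepsilon=\dot j=0$. It vanishes if it equals $\mathcal L_Xg$ with $X=0$ on the wall, since then $\Box X=w=0$.

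We decompose in spherical harmonics $Y$, set $\mu=(\ell-1)(\ell+2)$, and use the time-independent equations of Regge and Wheeler [21]. For $\ell\ge2$, the transformation to their gauge is local in the disk and so is smooth at the bolt. We keep $\dot\sigma=0$, but allow $\dot\varepsilon$ and $\dot j$ to be nonzero in order to obtain the entropy as well.

The part of $h$ that is odd in $t$ is a shift $V_i=N^2\mathcal A_i$. Here $\mathcal A$ is smooth and satisfies $d(N^3*d\mathcal A)=0$ on a slice. For polar parity, the radial component of this equation gives $\mathcal A=d\phi$. Then $h=-\mathcal L_{\phi\xi}\,g$ and
$$\dot j_a=(\varepsilon+s)V_a/N .\tag{21}$$
If $\dot j=0$, then $\phi$ is constant on the wall and may be taken to vanish there.

For axial parity, $V^a=U(r)\epsilon^{ab}\partial_bY$, with $\epsilon^{ab}$ that of the unit sphere. The equations are
$$(r^4U')'=\mu r^2U/f,\qquad U(2M)=0,\qquad64\pi M\,\dot j_a=(U'/U)V_a .\tag{22}$$
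Multiplying the first by $U$ and integrating shows that $UU'>0$ unless $U\equiv0$. So $\dot j=0$ implies $U=0$.

The axial part that is even in $t$ is pure gauge. Its generator vanishes on the wall by $\dot\sigma=0$, after subtracting a rotation if $\ell=1$.

The polar part that is even in $t$ is, for $\ell\geq2$ and up to gauge, a multiple of
$$Y\big[H(N^2dt^2+dr^2/f)+Kr^2d\Omega^2\big],\qquad H=(z^2-1)\frac{d^2P_\ell}{dz^2},\qquad K=H+2\frac{dP_\ell}{dz},\tag{23}$$
where $z=r/M-1$ and $P_\ell$ is the Legendre polynomial. The second solution of the radial equation is singular at the bolt.

For $\ell=1$, every smooth solution of this type is pure gauge. The vector $b_1Y\partial_r+b_2\,{\rm grad}_{S^2}Y$ changes $K$ by $2b_1/r-2b_2$ and changes $h_{ra}$ by $(b_1/f+r^2b_2')\partial_aY$. Removing both requires $(fb_1)'=f\times(\text{smooth})$, which has a smooth solution vanishing at $r=2M$. The Hamiltonian constraint for $h_{rr}=H_2Y/f$ is then
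$$[(r-2M)H_2]'+\tfrac12\ell(\ell+1)H_2=0,$$
and boundedness gives $H_2=0$. The static equations leave $\dot N\propto rY$, which must vanish at the bolt and is therefore zero.

For $\ell=0$, first subtract a change of mass to make $K(2M)=0$, and then remove $K$ with $b_1=-rK/2$. The same constraint gives $H_2=0$. Then $\dot N\propto N$, and smoothness at the bolt gives $\dot N=0$. A change of mass at fixed $\sigma$ changes $\varepsilon=-\sqrt f/4\pi r$, so there is no kernel for $\ell=0$.

For $\ell\ge1$ it remains to consider (23) together with a normal displacement $\zeta$ of the wall. A tangential displacement is excluded by $\dot\sigma=0$ when $\ell\ge2$. When $\ell=1$ it is represented by (23) itself, which has $H=0$ and $K=2$. The condition $\dot\sigma=0$ gives $\zeta=-rKY/(2\sqrt f)$. We also have
$$\dot k=\sqrt f\,(K'-H/r)Y+(\mu+6M/r)\,\zeta/r^2 .$$
Hence
$$\dot\varepsilon=\frac{QY}{16\pi r\sqrt f},\qquad\frac{\dot N}{N}=-\frac12\Big(H+\frac{MK}{r-2M}\Big)Y,\qquad Q=\Big(\mu+\frac{6M}r\Big)K+2f(H-rK').\tag{24}$$
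Legendre's equation gives $(rQ)'=\ell(\ell+1)(rK'-H)$. This is nonnegative, because $H$ and $K-H$ are polynomials in $r-2M$ with nonnegative coefficients and $H(2M)=0$. Also $Q(2M)=(\mu+3)\ell(\ell+1)>0$. So $Q>0$, and there is no kernel here either. Since the index is zero, *every Schwarzschild cavity with $r\ne3M$ is regular.*

The exception is genuine. At $r=3M$, equation (21) shows that every change of the cuts preserves the data to first order. It also shows that no linearized solution has a longitudinal $\dot j$.

Inserting (21), (22) and (24) into (6) gives the entropy to second order at fixed round $\sigma$. Let $\hat\varepsilon=\sum_\ell\hat\varepsilon_\ell$ be the departure of the energy density from its Schwarzschild value. Split $j$ into its gradient part $j^L$ and its divergence-free multipoles $j^T_\ell$. Then, up to cubic terms,
$$\begin{aligned}\mathcal S={}&4\pi M^2+8\pi M\sqrt f\oint\hat\varepsilon-16\pi^2r(3M-r)\oint\hat\varepsilon_0^2-\frac{32\pi^2Mr(r-2M)}{3M-r}\oint|j^L|^2\\&-32\pi^2M\sum_{\ell\ge1}\oint\Big[\frac{(r-2M)H+MK}{Q}\,\hat\varepsilon_\ell^2+\frac{2U}{U'}\,|j^T_\ell|^2\Big].\end{aligned}\tag{25}$$
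As $r\to2M$, the coefficient of $\hat\varepsilon_\ell^2$ tends to $-32\pi^2M^2/(\ell^2+\ell+1)$, and both coefficients of $|j|^2$ behave as $-64\pi^2M(r-2M)$. These limits agree with (2), which was derived independently.

For $2M<r<3M$, the quadratic form in (25) is negative in every multipole of $\varepsilon$ and $j$. At $r=3M$ the monopole term changes sign, which is York's change of sign of the heat capacity [22]. Equation (25) shows that all the longitudinal momentum modes change sign at the same radius.

The entropy (5) is thus an analytic functional, obeying the first law (6), on open sets in the full space of microcanonical data. These sets contain strongly distorted black holes and Kerr black holes of every subextremal spin.

What we have proved concerns extrema of the action. The step from an extremum to $\nu\approx e^{\mathcal S}$ remains the formal steepest descents approximation of [2], and we have not shown that our extrema dominate the integral. Uniqueness is local and holds among stationary metrics. We have not decided whether exceptional Kerr radii actually occur, and we have not treated walls that fail to be definite.

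## REFERENCES

[1] J.D. Brown and J.W. York, Phys. Rev. **D47**, 1407 (1993).

[2] J.D. Brown and J.W. York, "Microcanonical action and the entropy of a rotating black hole", arXiv preprint (March 1993); Phys. Rev. **D47**, 1420 (1993).

[3] J.D. Brown, E.A. Martinez, and J.W. York, Phys. Rev. Lett. **66**, 2281 (1991).

[4] V. Iyer and R.M. Wald, Phys. Rev. **D52**, 4430 (1995); J.D. Brown, Phys. Rev. **D52**, 7011 (1995).

[5] D. Marolf, arXiv:2203.07421.

[6] E. Witten, arXiv:2111.06514.

[7] D. Marolf and J.E. Santos, arXiv:2202.12360.

[8] M.T. Anderson, Geom. Topol. **12**, 2009 (2008); E. Witten, arXiv:1805.11559; X. Liu, J.E. Santos, and T. Wiseman, arXiv:2402.04308.

[9] Z. An and M.T. Anderson, arXiv:2505.07128.

[10] M.T. Anderson and M.A. Khuri, Class. Quantum Grav. **30**, 125005 (2013); Z. An, Commun. Math. Phys. **375**, 859 (2020).

[11] Z. An and L.-H. Huang, arXiv:2206.00079; S. Alexakis, Z. An, A. Ellithy, and L.-H. Huang, arXiv:2411.02802; A. Ellithy, arXiv:2509.03478.

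[12] J.L. Jauregui, Pacific J. Math. **261**, 417 (2013); A. Ellithy, V. Kakkat, and S. McCormick, arXiv:2611.33076.

[13] R. Bousso, Y. Nomura, and G.N. Remmen, arXiv:1812.06987.

[14] V. Moncrief, Ann. Phys. (N.Y.) **141**, 83 (1982); I. Rácz, Class. Quantum Grav. **24**, 5541 (2007); K. Kröncke and O. Petersen, arXiv:2110.14619.

[15] P.T. Chruściel, E. Delay, and P. Klinger, arXiv:1708.04947.

[16] I. Bredberg and A. Strominger, arXiv:1106.3084; D. Anninos *et al.*, "The stretched horizon limit", arXiv:2512.16738.

[17] L. Andersson, M. Mars, and W. Simon, Phys. Rev. Lett. **95**, 111102 (2005).

[18] D.M. DeTurck, Invent. Math. **65**, 179 (1981).

[19] S. Agmon, A. Douglis, and L. Nirenberg, Commun. Pure Appl. Math. **17**, 35 (1964).

[20] E. Teo, Gen. Rel. Grav. **35**, 1909 (2003).

[21] T. Regge and J.A. Wheeler, Phys. Rev. **108**, 1063 (1957).

[22] J.W. York, Phys. Rev. **D33**, 2092 (1986).
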